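\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\Jcyl}{J_{\mathrm{cyl}}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Canonical unknotting of Lagrangian spheres in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns Lagrangian spheres in $X=S^2\times S^2$, where both factors are round of area $1$ and the symplectic form $\omega$ is the sum of their area forms. R. Hind proved in \cite{h1} that each such sphere is mapped onto the antidiagonal $\overline\Delta=\{(x,-x)\}$ by some Hamiltonian diffeomorphism. We will show that all of them can be unknotted at once, by a procedure which keeps whatever symmetry a sphere has.

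Let $K$ be the group of isometries $g$ of $X$ such that $g^*\omega=\epsilon(g)\omega$ with $\epsilon(g)=\pm1$. Call a Lagrangian sphere {\it linear} if it is the graph of an orientation reversing isometry of $S^2$, that is, if it is obtained from $\overline\Delta$ by rotating one factor. Our main result is the following.

\begin{theorem}\label{main}
To every Lagrangian sphere $L\subset X$ one can assign a Hamiltonian isotopy $\phi^L_t$, $0\le t\le1$, with these properties.

(i) The sphere $\phi^L_1(L)$ is linear. If $L$ is linear then $\phi^L_t=\mathrm{id}$ for all $t$.

(ii) The isotopy depends smoothly on $L$.

(iii) For all $g\in K$ we have $\phi^{gL}_t=g\circ\phi^L_t\circ g^{-1}$.
\end{theorem}

Identify $X$ with the Grassmannian of oriented $2$-planes in $\R^4$. Then $K=PO(4)\times\Z/2$, where the second factor reverses the orientation of each plane. The linear spheres are the sets $L_v$ of planes containing a line $v\in\R P^3$. Theorem \ref{main} leads to a complete classification of Lagrangian spheres in the presence of any compact group of symmetries.

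\begin{corollary}\label{class}
Let a compact Lie group $G$ act smoothly on $X$, each element preserving or reversing $\omega$. After conjugation by a symplectomorphism, $G$ acts through $K$. The space of $G$-invariant Lagrangian spheres then deformation retracts onto the fixed set of $G$ in $\R P^3$. The classes of such spheres under Hamiltonian isotopies commuting with $G$ correspond to the components of this fixed set. There are at most four classes, and each is homotopy equivalent to some $\R P^k$ with $0\le k\le3$.
\end{corollary}

For example, the exchange of the two factors gives two classes, represented by $\overline\Delta$ and by the graph of a reflection. The half-turns about three orthogonal axes, acting diagonally, give four. For $G=\Z$ there can be infinitely many classes, as we show at the end of section 5, so compactness is needed.

There is a parallel statement for the cotangent bundle. Let $K_0$ be the group of transformations of $T^*S^2$ generated by the lifts of isometries and by the map $p\mapsto-p$ of the fibers.

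\begin{theorem}\label{cot}
To every Lagrangian sphere $L\subset T^*S^2$ one can assign a compactly supported Hamiltonian isotopy which takes $L$ to the zero-section, depends smoothly and $K_0$-equivariantly on $L$, and is trivial when $L$ is the zero-section.
\end{theorem}

Because the symmetries may have fixed points, these results carry the uniqueness theorem into all dimensions. The complex quadric $Q^n\subset\C P^{n+1}$ is the Grassmannian of oriented $2$-planes in $\R^{n+2}$, and the planes containing a line $v$ again form a Lagrangian sphere $L_v$, which we call linear. Write $\R^{n+2}=\R^{a_1}\oplus\dots\oplus\R^{a_4}$ with all $a_i\ge1$. Let $G=G_1\times\dots\times G_4$, where $G_i\subset SO(a_i)$ is a closed connected subgroup which is transitive on the unit sphere whenever $a_i\ge2$.

\begin{theorem}\label{quad}
Let $L\subset Q^n$ be a closed $G$-invariant Lagrangian submanifold with the mod $2$ homology of $S^n$. Then a Hamiltonian isotopy commuting with $G$ takes $L$ onto a linear sphere. The isotopy depends continuously on $L$ and is trivial when $L$ is linear.
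\end{theorem}

One may take $G=SO(n-1)$. For $n=2$ this group is trivial and we recover Hind's theorem. In the same way we obtain a case of the equivariant nearby Lagrangian conjecture. Recall that a two-dimensional orbit space of a compact Lie group is always an orbifold, possibly with mirrors, see \cite{lt}.

\begin{theorem}\label{nearby}
Let a compact Lie group $G$ act on a closed connected manifold $M$, and suppose that $M/G$ is the orbifold $S^2/\Gamma$ for a finite group $\Gamma\subset O(3)$. Then every closed exact $G$-invariant Lagrangian submanifold of $T^*M$ is taken to the zero-section by a Hamiltonian isotopy commuting with $G$.
\end{theorem}

We do not know how to remove the symmetry hypothesis from Theorem \ref{quad} when $n\ge3$, and Theorem \ref{nearby} leaves open the quotient orbifolds which are not covered by $S^2$. The unrestricted nearby Lagrangian conjecture has a recent counterexample \cite{oai}.

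Hind's theorem has been extended in several directions. Hind treated $T^*S^2$ in \cite{h2}. J. Coffey found the homotopy type of the space of Lagrangian spheres in $X$ in \cite{co}, and R. Hind, M. Pinsonnault and W. Wu studied the corresponding spaces in $T^*S^2$ and $T^*\R P^2$ in \cite{hpw}. Thus, up to homotopy, Theorems \ref{main} and \ref{cot} are known if one forgets the equivariance. Uniqueness in other rational surfaces is due to J. D. Evans \cite{ev}, T.-J. Li and W. Wu \cite{lw}, M. S. Borman, T.-J. Li and W. Wu \cite{blw}, and J. Li, T.-J. Li and W. Wu \cite{llw}. The closest results on symmetric Lagrangians that we know concern free involutions: the case of $T^*\R P^2$ just mentioned, and the work of Y. Gao, W. Wu and T. Yuan on the Klein bottle \cite{gwy}. The linearization of $G$ in Corollary \ref{class} is a standard consequence of Gromov's work; see \cite{clw} for finite group actions on rational surfaces. To our knowledge, condition (iii) and its consequences for invariant Lagrangians are new.

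The plan of the proof comes from \cite{h1}: stretch the neck around $L$ until both of Gromov's rulings are transverse to $L$, then use the rulings as coordinates. In \cite{h1} the almost-complex structure is perturbed to make the punctured curves regular, and such a perturbation destroys symmetry. We show that no perturbation is needed. Closing up $X\setminus L$ with a $(-2)$-sphere, a device used in \cite{lw} and \cite{blw}, lets the adjunction inequality replace all index calculations. The remaining steps can then be carried out with no arbitrary choices.

Section 2 collects the facts which we quote. Section 3 describes the model on $T^*S^2$, and section 4 establishes the transversality. Theorem \ref{main} and Corollary \ref{class} are proved in section 5, Theorem \ref{cot} in section 6, and Theorems \ref{quad} and \ref{nearby} in section 7.

\section{Holomorphic spheres and canonical choices}

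Let $A,B\in H_2(X)$ be the classes of the factors and put $H=A+B$, the Poincar\'e dual of $[\omega]$. A Lagrangian sphere has self-intersection $-2$, so its class is $\pm(A-B)$. By a {\it diagonal} we mean an embedded symplectic sphere in the class $H$. The graphs of rotations are the {\it linear} diagonals. In the Grassmannian they are the sets $D_v$ of planes orthogonal to a line $v$. The stabilizer of $v$ contains a copy of $SO(3)$ which acts transitively on each of the disjoint spheres $L_v$ and $D_v$, and all of its other orbits have dimension $3$.

The first result we need is due to Gromov \cite{gr}; see also \cite{am} and \cite{ms}, section 9.4.

\begin{theorem}\label{gromov}
Let $J$ be an almost-complex structure on $S^2\times S^2$ tamed by a product symplectic form. Then the $J$-holomorphic spheres in the class of a factor of least area are the fibers of a smooth fibration, which depends smoothly on $J$. If the areas are equal, this gives two fibrations $\pi_i:X\to S_i$, and $(\pi_1,\pi_2):X\to S_1\times S_2$ is a diffeomorphism.
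\end{theorem}

We call $\pi_1$ and $\pi_2$ the {\it rulings} of $J$. We will also use positivity of intersections, and the adjunction inequality
$$C\cdot C\ge c_1(C)-2$$
for a somewhere injective holomorphic sphere $C$ in an almost-complex $4$-manifold, see \cite{ms}. The next result is the genus $0$ case of the compactness theorem of \cite{behwz}.

\begin{theorem}\label{sft}
Let a closed symplectic manifold be divided by a contact type hypersurface whose Reeb flow is of Morse--Bott type. Let $J_n$ be tame almost-complex structures which have a fixed cylindrical form on necks of length tending to infinity, and which converge on the two sides. Then any sequence of $J_n$-holomorphic spheres in a fixed homology class has a subsequence converging to a stable holomorphic building of genus $0$ in that class. The top level lies in the completion of the concave side, the bottom level in the completion of the convex side, and the other levels in the symplectization. Each puncture is asymptotic to a closed Reeb orbit, and the positive ends of each level match the negative ends of the next. Away from nodes and punctures the convergence is $C^\infty$.
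\end{theorem}

None of these statements requires $J$ to be generic.

We let $g\in K$ act by $\epsilon(g)g_*$ on almost-complex structures, on symplectic forms and their primitives, and on Hamiltonians. It acts in the usual way on metrics, submanifolds and diffeomorphisms. The standard complex structure $\Jst$ and the form $\omega$ are then $K$-invariant.

\begin{definition}
A construction is canonical if it is equivariant and takes smooth families to smooth families.
\end{definition}

On spaces of compact submanifolds, canonical constructions are continuous in the $C^\infty$ topology, see \cite{km}. Unless another metric is named, lengths and Hodge theory refer to the product metric of $X$. When isotopies are concatenated, time is reparameterized in a fixed way to keep them smooth. We will use the following five tools.

\medskip
{\it (a) Small and large constants.} Suppose that an invariant condition on a submanifold $Y$ and a number $\delta>0$ holds for all sufficiently small $\delta$, locally uniformly in $Y$. Then it holds for a canonical choice $\delta(Y)$. Indeed, spaces of compact submanifolds admit smooth partitions of unity, see \cite{km}, sections 16 and 44. So there is a smooth positive function below the invariant threshold, and we average it over the group. Large constants are chosen in the same way.

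{\it (b) Almost-complex structures.} The map $J\mapsto(J+\Jst)^{-1}(J-\Jst)$ is equivariant and identifies the tame complex structures on each tangent space with the open unit ball of $\Jst$-antilinear endomorphisms, see \cite{au}. We use it to form convex combinations of tame structures, with functions as coefficients.

{\it (c) Round metrics.} Let $m$ be a metric on a $2$-sphere. There is a conformal diffeomorphism to the unit sphere in $\R^3$ which sends the area measure of $m$ to a measure with center of mass $0$. It is unique up to $O(3)$, see \cite{de}. Let $m^\natural$ be the pullback of the round metric. It depends smoothly on $m$ (see \cite{es} for the uniformization), its definition is natural under diffeomorphisms, and it is a multiple of $m$ when $m$ is round.

{\it (d) Weinstein charts.} A Lagrangian sphere $L$ has a canonical symplectic chart defined near the zero-section of $T^*L$. Start with the normal exponential map, using $\omega$ to identify $T^*L$ with the orthogonal normal bundle, and correct it by Moser's method with the radial primitive. In these charts $g\in K$ acts as $\epsilon(g)$ times the cotangent lift of $g|_L$.

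{\it (e) Extension of isotopies.} A canonical isotopy $Y_t$ of Lagrangian or symplectic spheres is induced by a canonical Hamiltonian isotopy. This is supported as close to the spheres as we like and is trivial if $Y_t$ is constant. In the Lagrangian case the normal velocity is the differential of a function on $Y_t$ of mean zero, which we pull back to a tubular neighborhood and cut off. In the symplectic case we cut off the function which is linear on the fibers of a tubular neighborhood and has the required normal derivative.

\section{The symmetric model on $T^*S^2$}

In this section $S^2$ has radius $1$. Write $r=|p|$ on $T^*S^2$. Off the zero-section the Liouville form is $\lambda=r\alpha$, where $\alpha$ is the contact form of the unit cotangent bundle. The Reeb field $R$ generates the geodesic flow, a free circle action of period $2\pi$. Its orbit space is the sphere $E$ of oriented great circles, and $d\alpha$ is the pullback of a round area form $\sigma$ on $E$.

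Define $\Jcyl$ on $\{r>0\}$ as follows. It sends $r\partial_r$ to $2R$, and on the contact planes it is the lift of the round complex structure of $(E,\sigma)$. With this structure $\{r>0\}$ is the complement of the zero-section in the holomorphic line bundle of degree $-2$ over $E$. Because of the factor $2$, the norm $|w|$ on this line bundle is
\begin{equation}\label{norm}
|w|=r^2.
\end{equation}
So $\Jcyl$ extends smoothly if we add a copy of $E$ at $r=0$ or at $r=\infty$. A holomorphic curve with a puncture asymptotic to an $m$-fold great circle extends over the puncture, by removal of singularities, and meets $E$ there with multiplicity $m$.

The structure $\Jcyl$ is preserved by scaling and by $O(3)$, and it changes sign under $p\mapsto-p$. We fix a $d\lambda$-compatible structure $J_*$ on all of $T^*S^2$ which has the same behavior under $K_0$ and equals $\Jcyl$ for $r\ge1$. It can be obtained from a $K_0$-invariant metric by polar decomposition.

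\begin{lemma}\label{plane}
Every finite energy $J_*$-holomorphic plane asymptotic to a simple great circle is embedded and transverse to the zero-section.
\end{lemma}

{\bf Proof} Add $E$ at infinity. Choose $\rho(r)$ with $\rho'>0$, equal to $r$ for $r\le1$ and to a constant minus $r^{-4}$ for large $r$. By (\ref{norm}), $d(\rho\alpha)$ extends to an $SO(3)$-invariant symplectic form taming $J_*$. The result is the symplectic cut of a round disk bundle. Up to scale it is therefore $(X,\omega)$ with the diagonal action of $SO(3)$, the zero-section being $\overline\Delta$ and $E$ being $\Delta=\{(x,x)\}$.

Our plane closes up to a holomorphic sphere in a class $aA+bB$ with $a+b=1$, since it meets $\Delta$ once. Intersecting with the rulings of $J_*$ shows that $a,b\ge0$. Hence the sphere is a fiber of a ruling $\pi_i$.

The group $SO(3)$ permutes the fibers of $\pi_i$ and is transitive on $\overline\Delta$. So $\pi_i|_{\overline\Delta}$ has constant rank. As its degree is $\pm1$, the rank is $2$. This says that every fiber is transverse to $\overline\Delta$. \qed

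\section{Transversality of the rulings}

Let $L\subset X$ be a Lagrangian sphere with induced metric $m$. The chart (d), together with an isometry from $(L,m^\natural)$ to the unit sphere, identifies a neighborhood of $L$ with $\{r\le2\delta\}\subset T^*S^2$, where $\delta=\delta(L)$ is canonical. The isometry is unique up to $O(3)$, so the objects of section 3 are defined canonically near $L$.

Call a tame almost-complex structure on $X\setminus L$ {\it admissible} if it equals $\Jcyl$ near $L$. It then extends to the closed manifold $\widehat X=(X\setminus L)\cup E$. Since $H\cdot[L]=0$, we can represent $H$ by a surface in $X\setminus L$. The classes $H$ and $E$ form an orthogonal basis of $H_2(\widehat X;\mathbb Q)$, with
$$H\cdot H=2,\qquad E\cdot E=-2,\qquad c_1(H)=4,\qquad c_1(E)=0.$$

\begin{lemma}\label{top}
For any admissible structure, the $\omega$-area of a nonconstant finite energy sphere in $X\setminus L$ is a positive integer. If the area is $1$, then the sphere has at most one puncture, and the corresponding Reeb orbit is simple.
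\end{lemma}

{\bf Proof} The curve defines a class in $H_2(X,L)$ and extends to a holomorphic sphere $C$ in $\widehat X$. The group $H_2(X,L;\mathbb Q)$ is spanned by $A$, so integration of $\omega$ and intersection with $H$ agree on it. The area is therefore the integer $C\cdot H$.

Suppose that $C\cdot H=1$. Then $C$ is not a multiple cover. The total multiplicity of the Reeb orbits is $k=C\cdot E$, and $[C]=\frac12(H-kE)$. The adjunction inequality becomes
$$\frac{1-k^2}{2}\ge0,$$
and so $k\le1$. \qed

Using (b) and a fixed cut-off function of $r/\delta$, let $J_L^\infty$ be the canonical admissible structure which equals $\Jcyl$ for $r\le\delta$ and $\Jst$ outside the chart. For $0<\varepsilon<\delta$, define $J_{L,\varepsilon}$ on $X$ to be the pullback of $J_*$ under $p\mapsto p/\varepsilon$ on $\{r\le\varepsilon\}$, and $J^\infty_L$ elsewhere. It is smooth and tamed by $\omega$. Letting $\varepsilon\to0$ stretches the neck.

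\begin{lemma}\label{trans}
Let $L_n\to L$ in the $C^\infty$ topology and let $\varepsilon_n\to0$. Then for all large $n$ the fibers of both rulings of $J_{L_n,\varepsilon_n}$ are transverse to $L_n$.
\end{lemma}

{\bf Proof} Otherwise, after passing to a subsequence, there are fibers $C_n$ in a fixed class which are not transverse to $L_n$. The Weinstein charts of $L_n$ converge to that of $L$. After applying Hamiltonian diffeomorphisms which tend to the identity, we may assume that $L_n=L$ and that the charts agree on a fixed disk bundle. By Theorem \ref{sft}, a subsequence of $C_n$ converges to a building whose top level is $J_L^\infty$-holomorphic and whose bottom level is $J_*$-holomorphic. The bottom level is nonempty, because every $C_n$ meets $L$.

The areas of the top level components add up to $1$. By Lemma \ref{top} there is just one nonconstant component there, and it has a single end, at a simple orbit. On the lower levels Stokes' theorem shows that every nonconstant component has a positive end, and that the total period of its negative ends is at most that of its positive ends. Working downwards, we see that each level has exactly one nonconstant component, with one simple positive end. These components already form a connected chain. Since the building is stable and has genus $0$, it has no constant components and no nodes.

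The bottom level is thus a single plane asymptotic to a simple great circle. After rescaling by $1/\varepsilon_n$, the curves $C_n$ converge smoothly to this plane on compact subsets of $T^*S^2$. By Lemma \ref{plane} they are transverse to the zero-section for large $n$, a contradiction. \qed

Lemma \ref{trans} says that transversality holds for small $\varepsilon$, locally uniformly in $L$. By (a) it holds for a canonical $\varepsilon(L)$, and we set $J_L=J_{L,\varepsilon(L)}$. Each ruling of $J_L$ restricts to a covering map $L\to S_i$, hence to a diffeomorphism.

\section{Straightening the sphere}

For use in section 6 we treat diagonals together with Lagrangian spheres. For a diagonal $\Sigma$ there is a canonical tame $J_\Sigma$ making $\Sigma$ holomorphic. Along $\Sigma$ it rotates each of the symplectic planes $T\Sigma$ and $(T\Sigma)^\omega$ through a right angle. We extend it by parallel transport along normal geodesics and cut it off to $\Jst$ using (a) and (b). Since $H\cdot A=H\cdot B=1$, positivity of intersections shows that both rulings of $J_\Sigma$ restrict to diffeomorphisms on $\Sigma$.

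\begin{lemma}\label{straight}
Let $Y$ be a Lagrangian sphere or a diagonal. There is a canonical isotopy, through spheres of the same kind, from $Y$ to a linear one. It is constant if $Y$ is linear.
\end{lemma}

{\bf Proof} Consider triples $(J,m_1,m_2)$, where $J$ is tame and $m_i$ is a metric on the base $S_i$ of its $i$th ruling. The two rulings are treated symmetrically throughout, so it does not matter that $K$ may exchange them. Let $\sigma_i$ be the area form of $m_i^\natural$, scaled to have total area $1$, for the orientation given by the complex normal bundles of the fibers. Put
\begin{equation}\label{product}
\Omega=\pi_1^*\sigma_1+\pi_2^*\sigma_2.
\end{equation}
This form is cohomologous to $\omega$. It tames $J$, because the two rulings split $TX$ into $\Omega$-orthogonal complex lines. Hence the forms $(1-s)\omega+s\Omega$, $0\le s\le1$, are all symplectic. Moser's method, with the coexact primitive of $\Omega-\omega$, gives a canonical isotopy $\Phi^s$ such that
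$$(\Phi^s)^*\bigl((1-s)\omega+s\Omega\bigr)=\omega.$$

Next we define a path of triples. Any tame $J$ determines metrics $n_i(J)$ on the $S_i$. To find the squared length of a vector, lift it to a vector field along the fiber which is orthogonal to the fiber, and take the mean of the squared length of the lift. Start at $t=0$ with $J_Y$ and the two push-forwards $(\pi_i|_Y)_*m$ of the induced metric $m$ of $Y$. First keep $J_Y$ fixed and move these metrics linearly to $n_i(J_Y)$. Then move $J$ along the segment from $J_Y$ to $\Jst$, using the metrics $n_i(J)$. Write $\Omega_t$ and $\Phi^s_t$ for the resulting forms and Moser isotopies. At $t=1$ we have the standard product structure, so $\Omega_1=\omega$ and $\Phi^s_1=\mathrm{id}$.

At $t=0$ the sphere $Y$ is the graph of an isometry $(S_1,m_1^\natural)\to(S_2,m_2^\natural)$. If $Y$ is Lagrangian, then $\int_Y\Omega_0=0$, so the isometry reverses orientation and $\Omega_0|_Y=0$. If $Y$ is a diagonal, then it is $J_Y$-holomorphic and the isometry preserves orientation. In either case $Y$ is of the same kind for all of the forms $(1-s)\omega+s\Omega_0$. The first half of our isotopy in $(X,\omega)$ is
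$$(\Phi^s_0)^{-1}(Y),\qquad 0\le s\le1.$$

For each $t$, consider the graphs of all isometries $(S_1,m_1^\natural)\to(S_2,m_2^\natural)$ with the same effect on orientation. They are Lagrangian, respectively symplectic, for $\Omega_t$. They form a smooth bundle over $[0,1]$ with compact fiber $SO(3)$. A tangent vector to this bundle gives a normal vector field along the corresponding graph, and this assignment is injective on vertical vectors. So there is a unique lift of $\partial_t$ whose normal field has least $L^2$ norm. Integrating this lift gives a canonical family of graphs $Y_t$ with $Y_0=Y$. The second half of the isotopy is
$$(\Phi^1_t)^{-1}(Y_t),\qquad 0\le t\le1.$$
It ends at $Y_1$, which is linear.

Finally suppose that $Y$ is $L_v$ or $D_v$. By equivariance, every sphere in the isotopy is invariant under the group $SO(3)$ fixing $v$. The only invariant spheres are $L_v$ and $D_v$, so the isotopy is constant. \qed

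Theorem \ref{main} follows from Lemma \ref{straight} and (e). In the same way we obtain, for each diagonal $\Sigma$, a canonical Hamiltonian isotopy $\phi^\Sigma_t$ which makes $\Sigma$ linear and is trivial if $\Sigma$ is already linear.

\medskip
{\bf Proof of Corollary \ref{class}} Choose a $G$-invariant metric on $X$. The associated compatible $J$ is preserved by the symplectic elements of $G$ and reversed by the others. Using this metric, form the triple $(J,n_1(J),n_2(J))$, the form (\ref{product}) and the Moser isotopy. We obtain an equivariant symplectomorphism from $(X,\omega)$ to a product of round spheres on which $G$ acts by isometries. So we may assume that $G$ acts through $K$.

If $L$ is $G$-invariant, then $\phi^L_t$ commutes with $G$ by (iii). Hence $L\mapsto\phi_t^L(L)$ retracts the space of invariant spheres onto the invariant linear spheres. By (e), a smooth path of invariant linear spheres is induced by a Hamiltonian isotopy commuting with $G$. This gives the correspondence with the components of the fixed set.

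Let $\widetilde G\subset O(4)$ be the preimage of the image of $G$ in $PO(4)$. A line is fixed exactly when $\widetilde G$ acts on it by a character $\widetilde G\to\{\pm1\}$. The eigenspaces of distinct characters are orthogonal in $\R^4$, and their projectivizations are the components. \qed

To see that compactness is needed, let $f$ be an area preserving diffeomorphism of $S^2$ with nondegenerate periodic orbits of arbitrarily large period. The Lagrangian spheres $L_k=\{(x,-f^k(x))\}$ are invariant under $\psi(x,y)=(f(x),-f(-y))$. An isotopy commuting with $\psi$ fixes every nondegenerate periodic point of $\psi$. For $k\ne l$ some such point lies on $L_k$ but not on $L_l$. So the spheres $L_k$ belong to distinct classes.

\section{Spheres in the cotangent bundle}

To prove Theorem \ref{cot} we must keep the Lagrangian away from a given diagonal. The next lemma does this by Thurston's device of adding a large multiple of an area form pulled back from the base of a fibration.

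\begin{lemma}\label{pair}
Let $\Sigma$ be a diagonal disjoint from a linear sphere $L_v$. There is an isotopy of diagonals in $X\setminus L_v$ from $\Sigma$ to $D_v$ which depends canonically on the pair $(L_v,\Sigma)$.
\end{lemma}

{\bf Proof} We use the chart and the manifold $\widehat X$ of section 4 for $L_v$. Decrease $\delta$ canonically so that $\{r\le2\delta\}$ misses $\Sigma$ and $D_v$. Modify $J_\Sigma$ and $J_{D_v}$ inside this set so that they equal $\Jcyl$ for $r\le\delta$. Call the results $J_0$ and $J_1$, and let $J_t$ be the segment of admissible structures between them.

On $\{r\le\delta\}$ replace $\omega$ by $d(\rho\alpha)$, where $\rho'>0$ for $r>0$, $\rho=r$ near $\delta$, and $\rho$ is a positive constant plus $r^4$ near $0$. This gives a symplectic form $\widehat\omega$ on $\widehat X$ taming every $J_t$. The manifold $(\widehat X,\widehat\omega)$ is a symplectic cut of $X$, namely the second Hirzebruch surface, and so by \cite{lm} it is $S^2\times S^2$ with a product form. The factor of smaller area has class $F=\frac12(H-E)$. By Theorem \ref{gromov} the $J_t$-spheres in this class fiber $\widehat X$. Since $F\cdot E=1$, we may write the fibration as $q_t:\widehat X\to E$ with $q_t|_E=\mathrm{id}$. Since $F\cdot H=1$, the sphere $\Sigma$ is a section of $q_0$ and $D_v$ is a section of $q_1$.

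We first join these by smooth sections which miss $E$. Let $V_t$ be the vector field with $dq_t(V_t)=-\partial_tq_t$ which is orthogonal to the fibers of $q_t$ for the symmetrization of $\widehat\omega(\cdot,J_t\cdot)$. Its flow $f_t$ fixes $E$ and satisfies $q_t\circ f_t=q_0$. Each fiber of $q_t$, with its point on $E$ removed, is biholomorphic to $\C$ and so has an affine structure. We can therefore define a section of $q_t$ by
$$\Sigma_t=(1-t)\,f_t(\Sigma)+t\,f_tf_1^{-1}(D_v).$$
It lies in $X\setminus L_v$, and $\Sigma_0=\Sigma$, $\Sigma_1=D_v$.

The form $\eta_t=q_t^*\sigma$ is nonnegative on $J_t$-complex lines and positive on $\Sigma_t$. Choose $N$ canonically so that $\omega+N\eta_t$ is positive on $\Sigma_t$ for all $t$.

Now we change $\eta_t$ near $L_v$ so that it extends over $X$. Near $E\subset\widehat X$, the closed form $\eta_t-d\alpha$ is smooth and restricts to zero on $E$. Its radial primitive $\beta_t$ vanishes at the points of $E$. Measure lengths on $\{0<r\le\delta\}$ with a metric invariant under scaling. By (\ref{norm}), both $\beta_t$ and $d\beta_t$ are then $O(r^2)$, while
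$$\omega(\xi,\Jcyl\xi)\ge c\,r|\xi|^2$$
for a constant $c>0$. For small $a>0$ define
$$\eta_t'=\left\{\begin{array}{ll}
d\bigl(\tau(r/a)\alpha\bigr)&\mbox{on }\{r\le a\},\\
d\alpha+d\bigl(\chi(r/a)\beta_t\bigr)&\mbox{on }\{a\le r\le2a\},\\
\eta_t&\mbox{elsewhere.}
\end{array}\right.$$
Here $\tau$ is a fixed nondecreasing function with $\tau(x)=x$ near $0$ and $\tau=1$ near $1$, and $\chi$ is a fixed function equal to $0$ near $1$ and to $1$ near $2$. Then $\eta_t'$ is a smooth closed form on $X$ which restricts to zero on $L_v$.

Let $0\le\kappa\le N$. On $\{r\le a\}$ the form $\omega+\kappa\eta_t'$ equals $d((r+\kappa\tau)\alpha)$, which is symplectic. Elsewhere it tames $J_t$ once $a$ is small, because the only term which can be negative is $O(Nr^2)$ and is supported in $\{r\le2a\}$. Choose $a$ canonically so that this holds and so that $\{r\le2a\}$ misses every $\Sigma_t$.

The form $\omega+\kappa\eta_t'$ vanishes on $A-B$ and is positive on $H$. Hence a positive multiple $\omega_{\kappa,t}$ of it is cohomologous to $\omega$. For each $t$ apply Moser's method in the variable $\kappa$. The coexact primitive of $\partial_\kappa\omega_{\kappa,t}$ is exact on $L_v$. We subtract from it the differential of a function, extended as in (e), so that its restriction to $L_v$ vanishes. This gives canonical diffeomorphisms $\Psi_{\kappa,t}$ which preserve $L_v$ and satisfy
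$$\Psi_{\kappa,t}^*\,\omega_{\kappa,t}=\omega,\qquad\Psi_{0,t}=\mathrm{id}.$$

The sphere $\Sigma_t$ is symplectic for $\omega_{\kappa,t}$ when $\kappa=N$, by the choice of $N$. It is also symplectic when $t=0$ or $t=1$, being holomorphic. Let $(\kappa,t)$ run along these three sides of the rectangle from $(0,0)$ to $(0,1)$. Then $\Psi_{\kappa,t}^{-1}(\Sigma_t)$ is the required isotopy. \qed

{\bf Proof of Theorem \ref{cot}} Write $\overline\Delta=L_e$ and $\Delta=D_e$. The complement $X\setminus\Delta$ is symplectomorphic to a round open disk bundle in $T^*S^2$, in such a way that the stabilizer of $e$ in $K$ acts as $K_0$. After a canonical rescaling of the fibers, which is a Lagrangian isotopy, we may assume that $L\subset X\setminus\Delta$.

Apply Theorem \ref{main} to move $L$ to some $L_v$. Then apply Lemma \ref{pair} to the image of $\Delta$, extending that isotopy by (e) with support away from $L_v$. Together these give a canonical Hamiltonian isotopy $\theta_t$ of $X$ with $\theta_1(L)=L_v$ and $\theta_1(\Delta)=D_v$. Put
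$$\theta_t'=\phi_1^{\theta_t(\Delta)}\circ\theta_t.$$
Then $\theta_t'(\Delta)$ is a linear diagonal $D_{v(t)}$ for every $t$. Since $\theta_0(\Delta)$ and $\theta_1(\Delta)$ are linear, we have $\theta'_0=\mathrm{id}$ and $\theta_1'=\theta_1$.

Represent $v(t)$ by unit vectors, and let $k_t\in SO(4)$ be the path from the identity generated by the infinitesimal rotations $v(t)\wedge\dot v(t)$, so that $k_t(e)=v(t)$. The symplectomorphisms $k_t^{-1}\theta_t'$ preserve $\Delta$. Hence $k_t^{-1}\theta'_t(L)$ is a Lagrangian isotopy in $X\setminus\Delta$ from $L$ to $\overline\Delta$, and it depends smoothly and $K_0$-equivariantly on $L$. If $L$ is the zero-section, the isotopy is $SO(3)$-invariant and hence constant. We extend it by (e). \qed

\section{Higher dimensions}

In both remaining theorems we cut the Lagrangian down to a $2$-sphere with a finite group of symmetries, and then lift the equivariant isotopy.

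\medskip
{\bf Proof of Theorem \ref{quad}} Write points of $Q^n$ as $[z]$, where $z=x+iy\in\C^{n+2}$ with $x,y$ orthonormal, and let $z_j=x_j+iy_j$ be the component in $\C^{a_j}$. Up to a constant factor, the moment map of $G$ is $\mu_\xi([z])=\langle\xi x,y\rangle$.

We first check that $\mu=0$ on $L$. It is constant there, because $L$ is connected, invariant and Lagrangian. The group $SO(n+2)$ is semisimple, so the equivariant class of the symplectic form is a multiple of the equivariant first Chern class of $Q^n$. The same then holds for the subgroup $G$. Over $\R$ this Chern class vanishes on $L$, since $TQ^n|_L=TL\otimes\C$. So the constant $\mu(L)\in H^2(BG;\R)$ maps to zero in $H^2_G(L;\R)$. That map is injective because $H^1(L;\R)=0$.

By the transitivity of the $G_j$, the set $\mu^{-1}(0)$ consists of the points for which each $z_j$ is a complex multiple of a real vector. Let $e_j$ be the first basis vector of $\R^{a_j}$, and identify $X$ with the set of planes in the span of $e_1,\dots,e_4$. Let $W$ be generated by the reflections $e_j\mapsto-e_j$ with $a_j\ge2$. Then $\mu^{-1}(0)=G\cdot X$, and each $G$-orbit in this set meets $X$ in one $W$-orbit. Moreover the larger group $\widehat G=\prod_{a_j\ge2}O(a_j)$ has the same orbits as $G$ on $\mu^{-1}(0)$. So $L$ is $\widehat G$-invariant, and $L=G\cdot L'$ with $L'=L\cap X$.

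Now $X$ is the fixed set in $Q^n$ of the $2$-group $T\subset\widehat G$ of sign changes in the coordinates other than $e_1,\dots,e_4$. Hence $L'$, the fixed set of $T$ in $L$, is a nonempty Lagrangian surface in $X$. By Smith theory it is a mod $2$ homology sphere. Thus $L'$ is a $W$-invariant Lagrangian sphere. By Theorem \ref{main}, the flow of $W$-invariant Hamiltonians $F_t$ takes it to a $W$-invariant linear sphere $L_v\cap X$.

To extend $F_t$, pull it back to the vectors $z=\sum c_je_j\in\C^4$ which represent points of $X$, and extend it $W$-invariantly to $\C^4$ using a fixed tubular neighborhood. By the theorem of Schwarz and Mather \cite{ma}, a smooth invariant function of a finite linear group is a smooth function of generators of the invariant polynomials, and the latter function can be chosen to depend linearly and continuously on the former. Here we may take as generators the real and imaginary parts of $c_j$ for $a_j=1$, and of $c_j^2$ and $|c_j|^2$ for $a_j\ge2$. Substitute $z_j$, $z_j\cdot z_j$ and $|z_j|^2$ for them, and average over multiplication by unit scalars. This gives $\widehat G$-invariant functions $\widehat F_t$ on $Q^n$ which restrict to $F_t$.

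The flow of $\widehat F_t$ commutes with $T$, so it preserves $X$ and restricts there to the flow of $F_t$. It therefore takes $L$ to $G\cdot(L_v\cap X)$. As the line $v$ is $W$-invariant, it either lies in the span of the $e_j$ with $a_j=1$, or is spanned by one $e_j$ with $a_j\ge2$. In the second case $G\cdot(L_v\cap X)$ is diffeomorphic to
$$(S^{a_j-1}\times S^{n+1-a_j})/\pm1.$$
This has a connected double cover, so it is not a mod $2$ homology sphere. We are thus in the first case, where $G\cdot(L_v\cap X)=L_v$. Each step is continuous in $L$, and $\widehat F_t=0$ when $L$ is linear. \qed

For Theorem \ref{nearby} we recall the local structure of the action, see \cite{lt}, \cite{pt} and \cite{lms}. Near an orbit $M$ has the form $G\times_{G_x}V$, where $V$ is an orthogonal representation of $G_x$ with two-dimensional orbit space. Such a representation is polar: some plane $P\subset V$ meets all orbits, and meets them orthogonally. The elements preserving $P$ act on it through a finite group $W$, and the following facts hold.

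\medskip
(P1) Restriction to $P$ is a bijection from smooth $G_x$-invariant functions on $V$ to smooth $W$-invariant functions on $P$. Along $P$, the gradient of an invariant function is tangent to $P$.

(P2) Each orbit in the zero level of the moment map on $T^*V=V\times V$ meets $T^*P=P\times P$ in exactly one $W$-orbit.

\medskip
The quotients $P/W$ are the orbifold charts of $M/G$. Writing $\mu$ for the moment map on $T^*M$, we obtain from (P2) an identification
$$\mu^{-1}(0)/G=T^*(M/G)=T^*S^2/\Gamma$$
which respects the Liouville forms. So a closed $G$-invariant subset $L\subset\mu^{-1}(0)$ corresponds to a closed $\Gamma$-invariant subset $L'\subset T^*S^2$.

\begin{lemma}\label{lift}
The set $L$ is a Lagrangian submanifold if and only if $L'$ is one. The correspondence preserves exactness and smoothness of one-parameter families, in both directions.
\end{lemma}

{\bf Proof} Over $G\times_{G_x}V$ we have $L=G\times_{G_x}L_V$ for an invariant subset $L_V$ of the zero level in $T^*V$, and $L$ is Lagrangian exactly when $L_V$ is. Locally $L'$ is $L_V\cap T^*P$. By the choice of $x$ it is enough to work near the orbit of a point $(0,p)\in L_V$ with $p\in P$.

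Suppose that one of $L_V$ and $L'$ is Lagrangian. The shear $(q,p)\mapsto(q+cp,p)$ is symplectic and equivariant, and it preserves the zero level and $T^*P$. For generic $c\ne0$ it makes the Lagrangian transverse to the cotangent fiber at the image $(cp,p)$ of our point. The orbit of $(cp,p)$ projects injectively to the base. So near this orbit the Lagrangian is the graph of an invariant closed $1$-form over a tubular neighborhood of the orbit of $cp$. The form vanishes on orbits, and is therefore $df$ for an invariant function $f$.

By (P1) and (P2), the graph of $df$ in $T^*V$ corresponds to the graph of $d(f|_P)$ in $T^*P$, and $f$ is smooth if and only if $f|_P$ is. This proves the first claim. The same argument with (P1) applied to $V\oplus\R$ treats families. Finally, the local invariant primitives of the Liouville form on $L$ and on $L'$ correspond to each other. A global primitive on either can be made invariant by averaging, and so gives one on the other. \qed

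{\bf Proof of Theorem \ref{nearby}} Let $\lambda|_L=dh$. For $\xi$ in the Lie algebra of $G$, the function $\mu_\xi=\lambda(\xi)$ is locally constant on $L$, since its Hamiltonian vector field is tangent to $L$. It equals $dh(\xi)$ there, so it vanishes at the maximum of $h$ on each component. Hence $L\subset\mu^{-1}(0)$.

By Lemma \ref{lift}, $L'$ is a closed exact Lagrangian surface in $T^*S^2$. Each of its components projects to $S^2$ by a homotopy equivalence, by the theorem of Abouzaid and Kragh \cite{kr}. Two components would have intersection number $\pm2$, so $L'$ is a single sphere. Theorem \ref{cot} gives an isotopy of $\Gamma$-invariant Lagrangian spheres from $L'$ to the zero-section. By Lemma \ref{lift} this lifts to an isotopy of $G$-invariant exact Lagrangians from $L$ to the zero-section of $T^*M$. Such an isotopy is generated by compactly supported Hamiltonians, and we average them over $G$. \qed

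\end{document}
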